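\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}{Definition}[section]
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1.}\quad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oe}{\Omega_\eps}
\newcommand{\io}{\int_\Omega}
\newcommand{\ie}{\int_{\Omega_\eps}}
\newcommand{\pos}{\mathcal{P}}
\newcommand{\tm}{T_{max}}

\begin{document}

\title{A degenerate fourth-order equation for Bose-Einstein particles:\\
Continuous initial data, life span,\\ and continuation beyond blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The equation $u_t=x^{-\beta}(x^\alpha u^{n+2}(u^{-1})_{xx})_{xx}$, a local approximation of the
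Boltzmann-Nordheim equation, is studied on a bounded interval. J\"ungel and Winkler constructed local
solutions for $1.5361\ldots<n<3$, $-1<\beta<\alpha-4$, and data in a weighted Sobolev space.
Here, continuous weak solutions are obtained for all $n>0$, $-1<\beta\le\alpha-4$, and all nonnegative
continuous data. They are unique for positive data, their life span is bounded from below in terms of a
scale-invariant norm, and they are global if $\beta\le\frac{\alpha-n-4}{n+1}$. Blow-up can occur only at
$x=0$, and the solutions continue for all times as measures. For $\alpha>n+4$, which covers the physical
case, the threshold for global existence and the life span bound are optimal: above the threshold,
concentrated data produce a Dirac mass at the origin in finite time. The proofs rest on a gradient
functional adapted to $n$, a local smoothing estimate, and convex test functions.
\end{abstract}

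\section{Introduction}

In a homogeneous and isotropic Bose gas, the distribution of the particles over the energies $x\ge0$
obeys the Boltzmann-Nordheim equation. Escobedo and Vel\'azquez \cite{EV1} proved that bounded solutions
of this equation can become unbounded in finite time, and that weak solutions can form a Dirac mass at
$x=0$, the condensate. Condensation has also been investigated for four-wave kinetic equations
\cite{EV2,LL,ST} and for a first-order drift model \cite{CDT}.

If only collisions between particles of nearly equal energy are retained, the collision integral becomes a
differential operator of fourth order. Such approximations are common in wave turbulence \cite{DNPZ}.
Their self-similar singularities were examined by formal and numerical methods by Josserand et al.\
\cite{JPR} and Thalabard et al.\ \cite{TMGN}. The cubic part of the model in \cite{JPR} is the case $n=2$,
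$\alpha=\frac{13}2$, $\beta=\frac12$ of the equation in
\begin{equation}\label{P}
\left\{\begin{array}{ll}
x^\beta u_t=J_{xx},\quad J=x^\alpha(-u^nu_{xx}+2u^{n-1}u_x^2),\qquad & x\in\Omega=(0,L),\ t>0,\\[1mm]
J=J_x=0, & x=0,\ t>0,\\[1mm]
u_x=J_x=0, & x=L,\ t>0,\\[1mm]
u(x,0)=u_0(x), & x\in\Omega.
\end{array}\right.
\end{equation}
This is the problem treated by J\"ungel and Winkler \cite{JW1,JW2}. We have listed the boundary conditions
in the form in which their weak formulation encodes them. The equation degenerates at $u=0$ and at $x=0$,
and it has no comparison principle.

To our knowledge, the rigorous theory of \eqref{P} consists of these two papers. In \cite{JW1}, a local
continuous weak solution is constructed under the hypotheses
\begin{equation}\label{JW}
1.5361\ldots<n<3,\quad -1<\beta<\alpha-4,\quad
u_0\in W^{1,2}_\gamma(\Omega)\ \mbox{ for some }\gamma\in(5-\alpha+\beta,1),
\end{equation}
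where $W^{1,2}_\gamma(\Omega)=\{v\in L^2(\Omega):x^{\gamma/2}v_x\in L^2(\Omega)\}$, and it is shown to exist as
long as it remains bounded. In \cite{JW2}, finite-time blow-up is proved for the same $n$, for $\alpha>n+4$
and $\frac{\alpha-n-4}{n+1}<\beta\le\frac{\alpha-n-3}{n}$, and for solutions that satisfy an entropy
inequality and have a large negative moment. The authors conjecture there that blow-up takes place only at
$x=0$, and they leave open whether their parameter ranges are optimal. Uniqueness, global existence,
blow-up rates, and the behavior after blow-up are not covered by \cite{JW1,JW2}. The present paper removes
the restrictions on $n$ and $u_0$ in \eqref{JW}, reaches the endpoint $\beta=\alpha-4$, and addresses these
questions.

We need some notation. Let
\[
\kappa:=\alpha-\beta-4,\qquad \beta_*:=\frac{\alpha-n-4}{n+1},\qquad
\sigma:=\beta+1-\frac\kappa n=\frac{n+1}{n}(\beta-\beta_*),
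\]
and let $M:=\io x^\beta u_0\,dx$ be the mass. The differential equation is invariant under
$u\mapsto R^{\kappa/n}u(Rx,t)$, and a norm which respects this scaling is
\[
[v]:=\sup_{0<R\le L}R^{\frac\kappa n-1}\int_{R/2}^R|v|\,dx .
\]

\begin{defi}\label{def}
Let $n>0$, $\beta>-1$, $T\in(0,\infty]$, and $0\le u_0\in C^0(\bar\Omega)$. Consider a nonnegative
$u\in C^0((0,L]\times[0,T))$ with $u(\cdot,0)=u_0$ which is of class $C^{4,1}$ on
$\pos:=\{(x,t)\in(0,L]\times(0,T):u(x,t)>0\}$ and satisfies $u_x(L,t)=0$ whenever $(L,t)\in\pos$.
Expressions containing derivatives of $u$ are set to zero outside $\pos$. A test function is any
$\phi\in C_0^\infty(\bar\Omega\times[0,T))$ with $\phi_x(L,\cdot)=0$.

(a) We call $u$ a {\em continuous weak solution} in $\Omega\times(0,T)$ if $u\in C^0(\bar\Omega\times[0,T))$,
if $x^\alpha u^nu_{xx}$ and $x^\alpha u^{n-1}u_x^2$ belong to $L^1_{loc}(\bar\Omega\times[0,T))$, and if for
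all test functions
\begin{equation}\label{weak}
-\int_0^T\!\!\io x^\beta u\phi_t\,dxdt-\io x^\beta u_0\phi(\cdot,0)\,dx=\int_0^T\!\!\io J\phi_{xx}\,dxdt .
\end{equation}

(b) We call $u$ a {\em solution with condensate} in $\Omega\times(0,T)$ if the same two functions belong to
$L^1_{loc}((0,L]\times[0,T))$, if $M_c(t):=M-\io x^\beta u(x,t)\,dx\ge0$ for all $t$, and if the measures
$\mu_t:=x^\beta u(x,t)\,dx+M_c(t)\delta_0$ satisfy, for all test functions,
\begin{equation}\label{weakc}
-\int_0^T\!\!\int_{\bar\Omega}\phi_t\,d\mu_tdt-\io x^\beta u_0\phi(\cdot,0)\,dx
=\lim_{\delta\searrow0}\int_0^T\!\!\int_\delta^LJ\phi_{xx}\,dxdt .
\end{equation}
\end{defi}

Test functions independent of $x$ show that a continuous weak solution conserves mass. It is thus a solution
with condensate for which $M_c\equiv0$. Part (a) is the solution concept of \cite{JW1}, with one difference:
as in \cite{BF}, the Neumann condition is imposed only where $u$ is positive. For $n<3$, part (iv) of our main
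result recovers this condition in the form required in \cite{JW1}. If $u_0(L)>0$, part (iii) does so for every $n$.

\begin{theo}[Existence, life span, and uniqueness]\label{T1}
Let $n>0$, $\alpha>3$, and $\beta\in(-1,\alpha-4]$. There is $c_*=c_*(n,\alpha,\beta,L)>0$ such that for
every nonnegative $u_0\in C^0(\bar\Omega)$, there exist $\tm\in(0,\infty]$ and a mass-conserving continuous
weak solution $u$ of \eqref{P} in $\Omega\times(0,\tm)$ with the following properties.
\begin{itemize}
\item[(i)] For all $t\in[0,\tm)$,
\begin{equation}\label{life}
\tm-t\ge c_*\,[u(\cdot,t)]^{-n}.
\end{equation}
Hence, if $\tm<\infty$, then $\|x^{\kappa/n}u(\cdot,t)\|_{L^\infty(\Omega)}$ and
$\|u(\cdot,t)\|_{L^\infty(\Omega)}$ grow at least like $(\tm-t)^{-1/n}$.
\item[(ii)] If $\beta\le\beta_*$, then $\tm=\infty$.
\item[(iii)] If $u_0(x)>0$, then $u(x,t)>0$ for all $t<\tm$. If $u_0>0$ in $\bar\Omega$, then $u$ is classical
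in $(0,L]\times(0,\tm)$, and every continuous weak solution with the same initial datum coincides with $u$ as
long as both exist.
\item[(iv)] If $n<3$, then $u_x(L,t)$ exists and vanishes for a.e.\ $t$. If $n\in[1,3)$ and
$u_0\in W^{1,2}_\gamma(\Omega)$ with $\gamma\in(5-\alpha+\beta,1)$, then
$u\in L^\infty_{loc}([0,\tm);W^{1,2}_\gamma(\Omega))$.
\end{itemize}
\end{theo}

This contains \cite[Theorem 1.1]{JW1}. The next result shows that the evolution does not end at $\tm$. For the
solutions constructed here, it also confirms the conjecture in \cite{JW2} on the location of blow-up.

\begin{theo}[Continuation beyond blow-up]\label{T2}
The solution in Theorem \ref{T1} is the restriction of a solution with condensate in
$\Omega\times(0,\infty)$. In particular, it extends continuously to $(0,L]\times[0,\infty)$, so that $x=0$ is
the only possible blow-up point.
\end{theo}

The Dirac mass in Definition \ref{def} cannot be dispensed with.

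\begin{theo}[Finite-time condensation]\label{T3}
Let $n>0$, $\alpha>n+4$, $\beta>\beta_*$, and $\vartheta\in(0,1]$. There are positive constants $R_0$, $c^*$,
$C^*$, depending only on $n,\alpha,\beta,L,\vartheta$, with the following property. Let
$0\le u_0\in C^0(\bar\Omega)$ have mass $M>0$ and satisfy $\int_0^Rx^\beta u_0\,dx\ge\vartheta M$ for some
$R\le R_0$, and set $t_*:=C^*(R^\sigma/M)^n$. Then every solution with condensate in $\Omega\times(0,T)$ with
$T>t_*$ satisfies
\[
M_c(t_*)\ge c^*M .
\]
In particular, no continuous weak solution exists beyond the time $t_*$.
\end{theo}

All three theorems apply to the physical parameters, for which $\kappa/n=1$, $\beta_*=\frac16$, and
$\sigma=\frac12$. For $\alpha>n+4$, Theorem \ref{T3} shows that Theorem \ref{T1} is optimal in three respects.
\begin{itemize}
\item Global continuous weak solutions exist for all data if and only if $\beta\le\beta_*$.
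\item If $\beta_*<\beta\le\alpha-4$ and $u_0\not\equiv0$ is supported in $[\frac R2,R]$ with $R\le R_0$, then
$[u_0]\le CMR^{-\sigma}$. Hence $c_*[u_0]^{-n}\le\tm\le C[u_0]^{-n}$.
\item If $\beta>\alpha-4$, the life span is no longer controlled by $\|u_0\|_{L^\infty(\Omega)}$. Indeed, then
$\kappa<0$, and for a nontrivial $0\le\zeta\in C_0^\infty((0,1))$, the data $R^{-\kappa/(2n)}\zeta(x/R)$ tend
to zero uniformly as $R\to0$, while $t_*=CR^{-\kappa/2}\to0$.
\end{itemize}
We do not decide uniqueness for data with zeros or after blow-up, local solvability for $\beta>\alpha-4$, or the
occurrence of blow-up when $\alpha\le n+4$ and $\beta>\beta_*$.

The restriction on $n$ in \eqref{JW} comes from the use of the functional $\int x^\gamma u_x^2\,dx$. We work
instead with localized versions of
\[
\int x^\beta u^{k-2}u_x^2\,dx,\qquad k=1+\frac{2n}3,
\]
whose dissipation turns out to be coercive for every $n>0$ (Lemma \ref{Lgrad}). Functionals of this type were
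studied for the thin-film equation by Laugesen \cite{Lau}, and our computation is an instance of the systematic
integration by parts of J\"ungel and Matthes \cite{JM}. The resulting inequality controls $u$ and its gradient
by the local mass alone (Lemma \ref{Lsmooth}). Smoothing from mere mass bounds is known for the thin-film
equation from the work of Dal Passo and Garcke \cite{DG}. We apply the estimate on intervals whose length depends
on position and time, and obtain
\[
\|u(\cdot,t)\|_{L^\infty(\Omega)}\le C\|u_0\|_{L^\infty(\Omega)}\qquad\mbox{for }t\le c_*[u_0]^{-n}.
\]
Continuity at $t=0$ and at $x=0$ then follows from a relative entropy estimate. The power-type entropies and the
positivity argument go back to \cite{BBD,BF}, and the approximation by positive classical solutions follows
\cite{JW1}. The proof of Theorem \ref{T3} develops the moment method of \cite{JW2}. We replace the moment by a
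bounded convex test function that contracts to the origin; time-dependent convex test functions were used for
the kinetic equation in \cite{EV1}.

Section \ref{S2} introduces the approximate problems, and Section \ref{S3} provides two interpolation
inequalities. The basic differential inequalities are derived in Section \ref{S4}. They lead to local smoothing
and to global approximate solutions in Section \ref{S5}, and to uniform bounds and equicontinuity in Section
\ref{S6}. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S7}, and Theorem \ref{T3} in Section
\ref{S8}.

\section{Approximate problems on truncated intervals}\label{S2}

Passing to $u(Lx,L^{-\kappa}t)$, we assume from now on that $L=1$. Up to the end of Section \ref{S7}, the
hypotheses of Theorem \ref{T1} are in force, so that $\beta>-1$ and $\kappa\ge0$, and $u_0\not\equiv0$ is fixed.
Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n,\alpha,\beta$ and on the
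exponents in the respective statement.

For $\eps\in[0,\frac18)$, let $\Oe:=(\eps,1)$ and, suppressing the index $\eps$,
\[
q(x):=x^\kappa\Big(\frac{x}{x+\sqrt\eps}\Big)^{2n(\beta+1)},\qquad
\lambda(x):=xq(x)^{1/4},\qquad a(x):=x^\beta\lambda(x)^4 .
\]
Then $a=x^\alpha$ for $\eps=0$, and uniformly in $\eps$,
\begin{equation}\label{coef}
0<q\le x^\kappa\le1,\qquad \lambda\le x,\qquad |x^jf^{(j)}|\le C(j)f\quad\mbox{for }f\in\{q,\lambda,a\},\ j\ge1 .
\end{equation}
We consider the problem
\begin{equation}\label{Pe}
\left\{\begin{array}{ll}
x^\beta u_t=J_{xx},\quad J=a(x)(-u^nu_{xx}+2u^{n-1}u_x^2),\qquad & x\in\Oe,\ t>0,\\[1mm]
u_x=(au_{xx})_x=0, & x\in\partial\Oe,\ t>0 .
\end{array}\right.
\end{equation}
For positive $u$, the boundary conditions are equivalent to $u_x=J_x=0$. The second factor in $q$ will ensure that
the condition $J=0$ at the origin is recovered in the limit, even after blow-up.

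For $\eps>0$, the initial datum is
\[
u_{0\eps}(x):=\eps+\int_{-1}^1\eta(s)\,u_0\big(\min\{\max\{xe^{\eps s},2\eps\},1-2\eps\}\big)\,ds,
\]
where $\eta$ is a standard mollifier. These functions are smooth, positive, and constant on $[0,\frac32\eps]$ and
near $x=1$. They converge uniformly to $u_0$ and have a common bounded, nondecreasing modulus of continuity
$\omega_0$. If $u_0\in W^{1,2}_\gamma(\Omega)$, they are bounded in this space.

For $0<x_0\in\bar\Omega_\eps$ and $0<\ell\le x_0/4$, we write
\[
I_\ell=I_\ell(x_0):=\Oe\cap(x_0-\ell,x_0+\ell).
\]
This interval touches at most one endpoint of $\Oe$, and its length is at least $\ell$. On it, $x$, $q$,
$\lambda$, and $a$ are comparable to their values at $x_0$. A {\em cut-off for} $I_\ell$ is a function
$\zeta\in C_0^\infty((x_0-\ell,x_0+\ell))$ with
\[
0\le\zeta\le1,\qquad\zeta=1\mbox{ in }I_{\ell/2},\qquad|\zeta^{(j)}|\le C\ell^{-j}\ (j\le3),\qquad
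\zeta'=0\mbox{ on }\partial\Oe .
\]
The last property is achieved by placing the transition layer either in $\frac\ell2<|x-x_0|<\frac{3\ell}4$ or in
$\frac{3\ell}4<|x-x_0|<\ell$.

We use the linear Schauder theory of parabolic boundary value problems \cite{Sol}, in particular the following
estimate. Let $|\cdot|_j$ be the norm of the parabolic H\"older space $C^{j,j/4}$, let $I$ be a line or a
half-line, and let $V\in C^{9/2,9/8}$ have compact support in $\bar I\times(-1,0]$. Then
\begin{equation}\label{schauder}
|V|_{9/2}\le C\big(|V_s+A_0V_{\xi\xi\xi\xi}|_{1/2}+\|V_\xi|_{\partial I}\|_{C^{7/8}}
+\|V_{\xi\xi\xi}|_{\partial I}\|_{C^{3/8}}\big),
\end{equation}
where $C$ depends only on positive upper and lower bounds for the constant $A_0$.

\begin{lem}[Regularity under small oscillation]\label{Lreg}
For each $K>1$ there are $\delta(K)\in(0,\frac14)$ and $C(K)$ with the following property. Let
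$\eps\in[0,\frac18)$, $0<r\le\delta(K)$, and $Q:=\overline{I_{r\lambda(x_0)}(x_0)}\times[t_0-r^4,t_0]$. Suppose that
$u\in C^{4,1}(Q)$ satisfies the equation in \eqref{Pe}, as well as the boundary conditions at those points of $Q$ at
which $x\in\partial\Oe$. If $\frac1K\le u\le K$ and $\omega:={\rm osc}_Q\,u\le\delta(K)$, then
\[
v(\xi,s):=u(x_0+r\lambda(x_0)\xi,\,t_0+r^4s)-u(x_0,t_0)
\]
satisfies $|v|_{9/2}\le C(K)\omega$ on the part of its domain where $|\xi|,|s|\le\frac12$. In particular,
\begin{equation}\label{reg}
|\lambda^j\partial_x^ju|(x_0,t_0)\le C(K)\,\omega\,r^{-j},\qquad j=1,\dots,4 .
\end{equation}
\end{lem}

\proof
Constants may depend on $K$. By \eqref{coef}, $v$ solves $v_s+A(\xi,v)v_{\xi\xi\xi\xi}=F$, where
$A=(\lambda/\lambda(x_0))^4u^n$ satisfies $c\le A\le C$, $|A_\xi|\le Cr$, and $|A_v|\le C$. The function $F$ is a sum
of terms
\[
B(\xi,v)\,\partial_\xi^{j_1}v\cdots\partial_\xi^{j_i}v,\qquad i\ge1,\quad 1\le j_1,\dots,j_i\le3,\quad j_1+\dots+j_i\le4,
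\]
with $\|B\|_{C^1}\le C$, and with $\|B\|_{C^1}\le Cr$ if $i=1$. The boundary conditions read $v_\xi=0$ and
$v_{\xi\xi\xi}=B_0v_{\xi\xi}$ with a constant $|B_0|\le Cr$.

Let $|\cdot|_{j,\varrho}$ denote the norm on the set where $|\xi|,|s|\le\varrho$, and put
$S(\varrho):=\omega+|v|_{9/2,\varrho}$ for $\frac12\le\varrho\le\frac34$. As $v\in C^{4,1}$, the functions $A$ and $F$
are locally of class $C^{1/2,1/8}$, so that $S$ is finite by linear regularity theory. Since $|v|\le\omega$,
interpolation gives
\[
|v|_{j,\varrho}\le C\omega^{1-2j/9}S(\varrho)^{2j/9},\qquad0\le j\le\tfrac92 .
\]
A product of $i$ such norms of total order at most $\frac92$ is therefore bounded by $C\omega^{i-1}S(\varrho)$.
Consequently, $f:=v_s+A(0,0)v_{\xi\xi\xi\xi}=(A(0,0)-A)v_{\xi\xi\xi\xi}+F$ satisfies
$|f|_{1/2,\varrho}\le C(r+\omega)S(\varrho)$.

For $\varrho<\varrho'$, we apply \eqref{schauder} to the product of $v$ with a function that cuts off between these two
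radii. This yields
\[
S(\varrho)\le\omega+C|f|_{1/2,\varrho'}+C(\varrho'-\varrho)^{-5}|v|_{17/4,\varrho'}
\le\tfrac12S(\varrho')+C(\varrho'-\varrho)^{-90}\omega
\]
by Young's inequality, provided that $\delta(K)$ is small. Iterating along $\varrho_i=\frac34-\frac14\theta^i$, where
$\theta\in(0,1)$ and $\theta^{90}>\frac12$, we obtain $S(\frac12)\le C\omega$.
\qed

\begin{lem}[Local existence for $\eps>0$]\label{Lloc}
For $\eps\in(0,\frac18)$, problem \eqref{Pe} has a positive solution
$u_\eps\in C^\infty(\bar\Omega_\eps\times[0,T_\eps))$ with initial datum $u_{0\eps}$, and $\ie x^\beta u_\eps\,dx$ is
constant in time. If $T_\eps<\infty$, then $u_\eps$ cannot be both uniformly continuous and bounded away from zero
in $\Oe\times(T_\eps/2,T_\eps)$.
\end{lem}

\proof
The boundary conditions are linear, the equation is uniformly parabolic near a positive function, and $u_{0\eps}$
satisfies the compatibility conditions of all orders. The usual contraction argument based on \cite{Sol} thus yields
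a smooth solution, which can be continued as long as it stays bounded in $C^{9/2}(\bar\Omega_\eps)$ and bounded away
from zero. For a uniformly continuous solution with a positive lower bound, the $C^{9/2}$ bound follows from Lemma
\ref{Lreg} with a fixed small $r$. The mass is conserved because $J_x=0$ on $\partial\Oe$.
\qed

\section{Two interpolation inequalities}\label{S3}

The first inequality is of Gagliardo-Nirenberg type.

\begin{lem}\label{LGN}
Let $p>1$ and $s>0$, and let $I$ be a bounded interval of length at least $\frac12$. If $v\ge0$,
$v^{s/p}\in W^{1,p}(I)$, and $\int_Iv\,d\xi\le1$, then
\[
\|v\|_{L^\infty(I)}^{s+p-1}\le C\Big(1+\int_I|(v^{s/p})_\xi|^p\,d\xi\Big).
\]
\end{lem}

\proof
Let $S:=\sup v$, and let $D$ be the integral on the right. By H\"older's inequality, $v^{s/p}\ge\frac12S^{s/p}$ on an
interval of length at least $\min\{\frac12,(2^{-p}S^s/D)^{1/(p-1)}\}$. Since $\int_Iv\le1$, either $S\le C$ or
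$S^{s+p-1}\le CD$.
\qed

The second one is a variant of \cite[Lemma 3.2]{JW1} with general weights.

\begin{lem}\label{Lint}
Let $W,h\in C^1(I)$ be positive on an open interval $I$, with $|(Wh^2)_x|\le C_0Wh^3$. Let $f\in C^2(I)$ be such that
$Wh^2ff_x$ tends to zero at both ends of $I$ and the integrals below are finite. Then for all $\eta>0$,
\[
\int_IWh^2f_x^2\,dx\le\eta\int_IWf_{xx}^2\,dx+\Big(C_0^2+\frac1\eta\Big)\int_IWh^4f^2\,dx .
\]
\end{lem}

\proof
The left-hand side $\Gamma$ equals $-\int_IWh^2ff_{xx}-\int_I(Wh^2)_xff_x$. By Young's inequality, this is at most
$\frac\eta2\int_IWf_{xx}^2+\frac12\Gamma+\frac12(C_0^2+\frac1\eta)\int_IWh^4f^2$.
\qed

\section{Differential inequalities for gradient functionals and entropies}\label{S4}

In Sections \ref{S4}--\ref{S6} we let $\eps>0$ and write $u=u_\eps$ and $w=\log u$, so that
\[
J=-au^{n+1}(w_{xx}-w_x^2).
\]
We call $(\psi,h)$ {\em admissible} if $0\le\psi\in C^2(\bar\Omega_\eps)$ and $h$ is a continuous function on
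$\{\psi>0\}$ with
\[
h\ge\frac1x,\qquad|\psi'|\le h\psi,\qquad|\psi''|\le h^2\psi .
\]
Integrals containing $h$ are taken over $\{\psi>0\}$; they will be finite in all applications. If $\zeta$ is a cut-off for
$I_\ell$ and $b>2$, then $(\zeta^b,C/(\ell\zeta))$ is admissible for a suitable $C=C(b)$.

\begin{lem}[Gradient estimate for all $n>0$]\label{Lgrad}
Let $\frac{2n}3<k\le\frac{2n+4}3$. Then for all admissible $(\psi,h)$,
\[
\frac d{dt}\ie x^\beta\psi u^{k-2}u_x^2\,dx+c\ie a\psi u^{n+k-6}u_x^6\,dx\le C\ie a\psi h^6u^{n+k}\,dx .
\]
\end{lem}

\proof
Put $s:=n+k$, $d\pi:=a\psi u^s\,dx$, and $N:=|w_x|+|w_{xx}|^{1/2}+|w_{xxx}|^{1/3}$. We write $\approx$ for equality up
to an error bounded by $C\sum_{j=1}^5\int h^jN^{6-j}\,d\pi$. For each $\eta>0$, such an error is at most
\begin{equation}\label{err}
\eta\int N^6\,d\pi+C(\eta)\int h^6\,d\pi .
\end{equation}

\step1 We compute the derivative. Since $w_x=J_x=0$ on $\partial\Oe$, two integrations by parts give
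\[
\frac12\frac d{dt}\ie x^\beta\psi u^kw_x^2\,dx=-\ie PJ_{xx}\,dx=\ie P_xJ_x\,dx,
\]
where $P:=u^{k-1}\{\psi(w_{xx}+\frac k2w_x^2)+(\psi'+\frac\beta x\psi)w_x\}$. Here $P_x=\psi u^{k-1}(F_1+R_1)$ and
$J_x=-au^{n+1}(F_2+R_2)$, with $|R_i|\le C(hN^2+h^2N)$ and
\begin{align*}
F_1&=w_{xxx}+(2k-1)w_xw_{xx}+\tfrac12k(k-1)w_x^3,\\
F_2&=w_{xxx}+(n-1)w_xw_{xx}-(n+1)w_x^3 .
\end{align*}
Therefore,
\begin{equation}\label{g1}
\frac12\frac d{dt}\ie x^\beta\psi u^kw_x^2\,dx\approx-\int F_1F_2\,d\pi .
\end{equation}

\step2 We record three identities. With $b:=s/5$ and $y:=w_{xx}+bw_x^2$, define
\[
X:=w_x^3,\qquad Y:=w_xy,\qquad Z:=y_x,
\]
so that $w_xw_{xx}=Y-bX$ and $w_{xxx}=Z-2bY+2b^2X$. If $G\in C^1(\bar\Omega_\eps)$ vanishes on $\partial\Oe$ and
$|G|\le CN^5$, then integration of $(a\psi u^sG)_x$ shows that $\int(G_x+sw_xG)\,d\pi\approx0$. The choices $G=w_x^5$ and
$G=w_x^3y$ give the integrands $5XY$ and $XZ+3Y^2+2bXY$, respectively. Hence
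\begin{equation}\label{g2}
\int XY\,d\pi\approx0,\qquad\int XZ\,d\pi\approx-3\int Y^2\,d\pi .
\end{equation}
The choice $G=w_xw_{xx}|w_{xx}|$ gives
\[
\int|w_{xx}|^3\,d\pi\approx-\int w_x|w_{xx}|\,(2w_{xxx}+sw_xw_{xx})\,d\pi,
\]
and the last integrand is bounded by $C(X^2+Y^2+Z^2)$. Using \eqref{err}, we infer that
\begin{equation}\label{g3}
\int N^6\,d\pi\le C\int(X^2+Y^2+Z^2)\,d\pi+C\int h^6\,d\pi .
\end{equation}

\step3 We verify coercivity. Write $k=(2n+5\theta)/3$ with $\theta\in(0,\frac45]$. Then $b=(n+\theta)/3$, and
$F_i=Z+A_iY+B_iX$ with $A_1=2k-1-2b$, $A_2=n-1-2b$, and
\begin{align*}
B_1&=\tfrac12(2b-k)(2b-k+1)=-\tfrac12\theta(1-\theta),\\
B_2&=(b+1)(2b-n-1)=-\tfrac19(n+3+\theta)(n+3-2\theta).
\end{align*}
In particular, $B_1B_2>0$ and $A_1-A_2=(n+10\theta)/3$. By \eqref{g2},
\begin{equation}\label{g4}
\int F_1F_2\,d\pi\approx\int\Big\{\Big(Z+\frac{A_1+A_2}2Y\Big)^2+\Delta Y^2+B_1B_2X^2\Big\}\,d\pi,
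\end{equation}
where $\Delta:=-3(B_1+B_2)-\frac14(A_1-A_2)^2$. Expanding, we find that
\[
36\Delta=11n^2+(72-32\theta)n+(108+18\theta-178\theta^2).
\]
The last bracket is concave in $\theta$ and positive at $\theta=0$ and $\theta=\frac45$. Thus $\Delta>0$, and the quadratic
form in \eqref{g4} is positive definite. The lemma follows from \eqref{g1}, \eqref{g3}, and \eqref{g4} upon choosing
$\eta$ small in \eqref{err}.
\qed

\begin{lem}[Entropy estimates]\label{Lent}
Let $-n-3<p<\frac{n+3}2$ and $H''(u)=u^{p-2}$. Let $(\psi,h)$ be admissible with $\psi'=0$ on $\partial\Oe$, and put
$D_p:=\ie a\psi u^{n+p}(w_{xx}^2+w_x^4)\,dx$. Then
\begin{equation}\label{ent1}
\frac d{dt}\ie x^\beta\psi H(u)\,dx+cD_p\le C\ie a\psi\big(h^2u^{n+p}w_x^2+h^4u^{n+2-p}H'(u)^2\big)\,dx,
\end{equation}
with constants independent of the choice of $H$. If $p\notin\{0,1\}$, then
\begin{equation}\label{ent2}
\frac1{p(p-1)}\frac d{dt}\ie x^\beta\psi u^p\,dx+cD_p\le C\ie a\psi h^4u^{n+p}\,dx .
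\end{equation}
\end{lem}

\proof
Put $s:=n+p$ and $d\pi:=a\psi u^s\,dx$. As $J_x=(\psi H'(u))_x=0$ on $\partial\Oe$, the derivative in \eqref{ent1} equals
\[
\ie J(\psi H'(u))_{xx}\,dx=-\int(w_{xx}-w_x^2)\big(w_{xx}+(p-1)w_x^2\big)\,d\pi+E,
\]
where
\[
|E|\le C\int\big(h|w_x|+h^2u^{1-p}|H'(u)|\big)\big(|w_{xx}|+w_x^2\big)\,d\pi .
\]
In terms of $y:=w_{xx}+\frac s3w_x^2$, the first integrand is
\[
\Big(y-\frac{n+3+p}3w_x^2\Big)\Big(y-\frac{n+3-2p}3w_x^2\Big),
\]
and both fractions are positive. Integration of $(a\psi u^sw_x^3)_x$ shows that the mixed term satisfies
$|\int yw_x^2\,d\pi|\le C\int h|w_x|^3\,d\pi$. Young's inequality now gives \eqref{ent1}. For \eqref{ent2}, take
$H=u^p/(p(p-1))$ and use $h^2w_x^2\le\eta w_x^4+C(\eta)h^4$.
\qed

\section{Local smoothing and global existence in the approximate problems}\label{S5}

In this section and the next, we fix
\[
k:=1+\frac{2n}3,
\]
which is allowed in Lemma \ref{Lgrad} and satisfies $k<n+1$. The following estimate requires nothing but a bound on the
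local mass.

\begin{lem}[Local smoothing]\label{Lsmooth}
Let $x_0\in\bar\Omega_\eps$, $0<\ell\le x_0/8$, $m>0$, and $0\le t_0<t_1<T_\eps$. Assume that
$\int_{I_{2\ell}}u\,dx\le m\ell$ for all $t\in[t_0,t_1]$. For $t\in(t_0,t_1]$, set
\[
\tau:=m^n\lambda(x_0)^4\ell^{-4}(t-t_0),\qquad\Theta:=1+\tau^{-\frac1{n+4}} .
\]
Then at time $t$,
\begin{equation}\label{s1}
\sup_{I_\ell}u\le Cm\Theta,\qquad\ell\int_{I_\ell}(u^{k/2})_x^2\,dx\le Cm^k\Theta^{k+1}.
\end{equation}
If $\eta\in C^1(\R)$ vanishes outside $(x_0-\ell,x_0+\ell)$ and $|\eta|+\ell|\eta'|\le1$, then moreover
\begin{align}
\Big|\ie J\eta\,dx\Big|&\le Ca(x_0)m^{n+1}\ell^{-1}\Theta^{n+2},\label{s2}\\
\int_{t_0}^t\Big|\ie J\eta\,dx\Big|\,dt'&\le Cx_0^\beta m\ell^3\big(\tau+\tau^{\frac2{n+4}}\big).\label{s3}
\end{align}
\end{lem}

\proof
We regard $v:=u/m$ as a function of $\xi=(x-x_0)/\ell$ and $\tau$ on the rescaled interval $I_{2\ell}$, so that
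$\int v\,d\xi\le1$. Let $\zeta$ be a cut-off for $I_{2\ell}$, let $s:=n+k>1$, and define
\[
E:=\int\Big(\frac x{x_0}\Big)^\beta\zeta^{6s}v^{k-2}v_\xi^2\,d\xi,\qquad
D:=\int\zeta^{6s}v^{s-6}v_\xi^6\,d\xi,\qquad B:=\int\zeta^{6s-6}v^s\,d\xi .
\]
Lemma \ref{Lgrad} with $\psi=\zeta^{6s}$ gives $E_\tau+cD\le CB$.

Let $S:=\sup\zeta^6v$. Then $B\le S^{s-1}$, while Lemma \ref{LGN}, applied to $\zeta^6v$ with $p=6$, gives
$S^{s+5}\le C(1+D+B)$. It follows that
\[
S^{s+5}\le C(1+D),\qquad B\le C(1+D)^{\frac{s-1}{s+5}},
\]
and hence $E_\tau+cD\le C$. Since $(3k-s)/2=1+\frac n6$, H\"older's inequality shows that
\[
E\le CD^{\frac13}\Big(\int\zeta^{6s}v^{1+\frac n6}\,d\xi\Big)^{\frac23}\le CD^{\frac13}S^{\frac n9}
\le C(1+D)^{\frac{k+1}{s+5}} .
\]
Thus $E_\tau+cE^{1+\frac{n+4}{k+1}}\le C$. By comparison, $E\le C\Theta^{k+1}$, whatever the initial value of $E$. This is the
second estimate in \eqref{s1}. The first follows from it by Lemma \ref{LGN} with $(s,p)$ replaced by $(k,2)$.

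Next, since $u_x=0$ on $\partial\Oe$,
\[
\ie J\eta\,dx=(n+2)\ie a\eta u^{n-1}u_x^2\,dx+\ie(a\eta)_xu^nu_x\,dx .
\]
The modulus of this expression is at most $Ca(x_0)m^{n+1}\ell^{-1}\int_{|\xi|<1}(v^{n-1}v_\xi^2+v^{n+1})\,d\xi$. We write
$v^{n-1}=v^{n+1-k}v^{k-2}$ and use \eqref{s1} to obtain \eqref{s2}. Integration in time gives \eqref{s3}, because
$a=x^\beta\lambda^4$.
\qed

Conservation of mass now controls $u_\eps$ away from $x=0$ and $t=0$.

\begin{lem}[Interior equicontinuity]\label{Lequi}
Let $\delta\in(0,1)$. On the sets $\{(x,t):x\in\bar\Omega_\eps,\ x\ge\delta,\ \delta\le t<T_\eps\}$, the functions $u_\eps$
are bounded and uniformly continuous, and $u_\eps^{k/2}$ is H\"older continuous in $x$ with exponent $\frac12$, all
uniformly in $\eps$.
\end{lem}

\proof
For $x_0\ge\delta$, Lemma \ref{Lsmooth} applies with $t_0=0$, $\ell=\delta/8$, and some $m=m(\delta,u_0)$, and
$\Theta\le C(\delta,u_0)$ for $t\ge\delta$. Thus \eqref{s1} gives the boundedness and the H\"older estimate.

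Let $\zeta$ be a cut-off for $I_{\ell'}(x_0)$, where $\ell'\le\ell$. The average $\int x^\beta\zeta u\,dx/\int x^\beta\zeta\,dx$
differs from $u(x_0,t)$ by an amount that tends to zero with $\ell'$, uniformly in $x_0$, $t$, and $\eps$. Since
$\frac d{dt}\int x^\beta\zeta u\,dx=\int J\zeta''\,dx$, estimate \eqref{s2} shows that this average is Lipschitz continuous
in $t\ge\delta$, with a constant $C(\delta,\ell',u_0)$. This proves equicontinuity in time.
\qed

\begin{lem}[Persistence of positivity]\label{Lpos}
Let $\delta\in(0,1)$, $T>0$, $x_0\in\bar\Omega_\eps$, and $0<\ell\le x_0/4$. If $u_{0\eps}\ge\delta$ in $I_\ell(x_0)$, then
\[
u_\eps(x_0,t)\ge c(\delta,\ell,T,u_0)>0\qquad\mbox{for }\delta\le t<\min\{T,T_\eps\}.
\]
Moreover, $T_\eps=\infty$ for every $\eps\in(0,\frac18)$.
\end{lem}

\proof
Constants may depend on $\delta,\ell,T,u_0$. Let $\zeta$ be a cut-off for $I_\ell$, let $\psi:=\zeta^{4+4/n}$, and put
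$y:=\ie x^\beta\psi u^{-n-1}\,dx$. By \eqref{ent2} with $p=-n-1$ and H\"older's inequality,
\[
y'\le C\int_{I_\ell}\zeta^{4/n}u^{-1}\,dx\le Cy^{\frac1{n+1}} .
\]
Hence $y\le C$ up to time $T$. For $t\ge\delta$, Lemma \ref{Lequi} then implies that
\[
\int_0^{\ell/4}\big(u(x_0,t)^{k/2}+C\sqrt z\,\big)^{-\frac{2(n+1)}k}\,dz\le C .
\]
As $n+1>k$, the integral tends to infinity when $u(x_0,t)\to0$. This proves the lower bound.

If $T_\eps$ were finite, we could apply this bound and Lemma \ref{Lequi} with $\ell=\eps/4$ and
$\delta=\min\{\eps,T_\eps/2\}$, in contradiction to Lemma \ref{Lloc}.
\qed

\section{Boundedness and continuity up to $x=0$ and $t=0$}\label{S6}

We extend $u_\eps$ to $\bar\Omega$ by setting $u_\eps(x,t):=u_\eps(\eps,t)$ for $x<\eps$.

\begin{lem}[$L^\infty$ estimate]\label{Lsup}
There are $c_*,C_*>0$, depending only on $n,\alpha,\beta$, such that for all $t_0\ge0$,
\[
\|u(\cdot,t)\|_{L^\infty(\Omega)}\le C_*\|u(\cdot,t_0)\|_{L^\infty(\Omega)}\qquad
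\mbox{if }0\le t-t_0\le c_*[u(\cdot,t_0)]^{-n}.
\]
\end{lem}

\proof
Let $K:=\|u(\cdot,t_0)\|_{L^\infty(\Omega)}$, fix any $A\ge[u(\cdot,t_0)]$, and define
\[
m(x):=\min\{K,Aq(x)^{-1/n}\},\qquad\ell(x):=\frac{\lambda(x)}8\Big(\frac{m(x)}A\Big)^{n/4}\le\frac x8 .
\]
Then $m^n\lambda^4\ell^{-4}=8^4A^n$ does not depend on $x$. By \eqref{coef}, $m$ and $\ell$ vary on
$(\frac34x,\frac54x)$ only by factors that are bounded independently of $K$, $A$, and $\eps$. Consider the continuous
function
\[
G(t):=\max_{x\in\bar\Omega_\eps}\frac1{m(x)\ell(x)}\int_{I_{2\ell(x)}(x)}u(z,t)\,dz .
\]
We claim that $G(t_0)\le c_1$ with $c_1=c_1(n,\alpha,\beta)$. Where $m(x)=K$, the quotient is at most $4$. Elsewhere we have
$\ell(x)=x/8$ and $m(x)\ge Ax^{-\kappa/n}$. The interval of integration then lies in $(\frac R2,R)$ with
$R=\min\{\frac54x,1\}$, so that the integral is at most $AR^{1-\kappa/n}\le Cm(x)\ell(x)$.

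Suppose now that $G\le B$ on $[t_0,t]$. Then Lemma \ref{Lsmooth} applies at every $x\in\bar\Omega_\eps$, with $\ell(x)$ and
$Bm(x)$ in place of $\ell$ and $m$, and with the same $\tau=8^4(AB)^n(t-t_0)$ for all $x$. We test \eqref{Pe} with a
cut-off $\zeta$ for $I_{\ell(x)}(x)$ and use \eqref{s3} with $\eta=c\ell^2\zeta''$. This gives
\[
\int_{I_{\ell(x)/2}(x)}u(z,t)\,dz\le Cm(x)\ell(x)\Big(c_1+B\big(\tau+\tau^{\frac2{n+4}}\big)\Big).
\]
Each interval in the definition of $G$ is covered by a bounded number of such smaller intervals with centers in it.
Therefore,
\[
G(t)\le c_2+c_3B\big(\tau+\tau^{\frac2{n+4}}\big),
\]
where $c_2\ge c_1$ and $c_3$ depend only on $n,\alpha,\beta$.

Choose $B:=3c_2$, and define $\tau_*$ by $c_3(\tau_*+\tau_*^{2/(n+4)})=\frac13$. For $\tau\le\tau_*$, the bound $G\le3c_2$
then improves to $G\le2c_2$. By continuity, it persists until $\tau=\tau_*$, that is, until $t=t_0+c_*A^{-n}$ with
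$c_*:=8^{-4}B^{-n}\tau_*$. At this time, \eqref{s1} yields $u(x,t)\le Cm(x)\le CK$ for all $x$. Since
$A\ge[u(\cdot,t_0)]$ was arbitrary, all the asserted times are covered.
\qed

The next lemma treats $t\to0$ and $x\to0$ at once. This is possible because, for $\kappa\ge0$, the origin is infinitely far
away in the natural metric $dx/\lambda(x)$ of the equation.

\begin{lem}[Modulus of continuity]\label{Lmod}
For all $K,T>0$ there is a nondecreasing function $\omega$ with $\omega(0+)=0$, independent of $\eps$, such that if
$u_\eps\le K$ in $\Omega\times(0,T)$, then
\[
|u_\eps(x,t)-u_{0\eps}(x)|\le\omega(xt^{1/4})\qquad\mbox{for all }x\in\bar\Omega_\eps,\ t\in(0,T].
\]
\end{lem}

\proof
By \eqref{coef}, $\lambda|(\log(x^\beta\lambda))_x|\le c_1$ for some $c_1\ge4$. Put $r_0:=1/(2c_1)$. Fix
$x_0\in\bar\Omega_\eps$ and $t_1\in(0,T]$, and let
\[
r:=r_0(t_1/T)^{1/4},\qquad\ell:=r\lambda(x_0)\le\frac{x_0}8,\qquad\bar u:=u_{0\eps}(x_0).
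\]
In the rest of the proof, constants may depend on $K$ and $T$.

\step1 We construct a weight. Let $y(x):=\int_{x_0}^xdz/\lambda(z)$. Extend the function $|y|$ from the interval
$y(\bar\Omega_\eps)$ to $\R$ by successive even reflections at the endpoints, and convolve it with an even mollifier of
radius $r$. On $y(\bar\Omega_\eps)$, the result $\Phi$ satisfies $|\Phi-|y||\le r$, $|\Phi'|\le1$, and $|\Phi''|\le C/r$,
and $\Phi'$ vanishes at both endpoints. Hence
\[
\psi(x):=e^{-\Phi(y(x))/r},\qquad h(x):=\frac C{r\lambda(x)}
\]
form an admissible pair, with $\psi'=0$ on $\partial\Oe$ and $ah^4=Cr^{-4}x^\beta$.

\step2 We estimate a relative entropy. Let
\[
H(u):=\tfrac23(\sqrt u-\sqrt{\bar u})^2(2\sqrt u+\sqrt{\bar u}),\qquad Y(t):=\ie x^\beta\psi H(u)\,dx .
\]
Then $H'=2(\sqrt u-\sqrt{\bar u})$ and $H''=u^{-1/2}$, so that \eqref{ent1} applies with $p=\frac32$. We have
$\sqrt u\,H'(u)^2\le3H(u)$. With $s:=n+\frac32$, the function $f:=u^{s/2}-\bar u^{s/2}$ satisfies
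\[
f_x^2=\frac{s^2}4u^sw_x^2,\qquad f_{xx}^2\le Cu^s(w_{xx}^2+w_x^4),\qquad
f^2\le s^2\max\{u,\bar u\}^{n+\frac12}(\sqrt u-\sqrt{\bar u})^2\le CH(u).
\]
We estimate the first term on the right of \eqref{ent1} by Lemma \ref{Lint} with $W=a\psi$ and small $\eta$, and obtain
$Y'\le Cr^{-4}Y$. As $t_1r^{-4}=Tr_0^{-4}$, this gives $Y(t_1)\le CY(0)$.

The choice of $r_0$ ensures that $\psi x^\beta\lambda\le Cx_0^\beta\lambda(x_0)e^{-|y|/(2r)}$. Since $\lambda\le x$, we have
$|x-x_0|\le x_0(e^{|y|}-1)\le x_0re^{|y|/r}$. Using $H(u)\le C|u-\bar u|$ and $dx=\lambda\,dy$ to bound $Y(0)$, and
$\psi\ge c$ in $I_\ell$ to bound $Y(t_1)$ from below, we arrive at
\begin{equation}\label{m1}
\frac1\ell\int_{I_\ell}H(u(x,t_1))\,dx\le C\int_0^\infty e^{-z/2}\omega_0(x_0re^z)\,dz=:\omega_1(x_0r).
\end{equation}
By dominated convergence, $\omega_1(0+)=0$.

\step3 We pass to a pointwise bound. Lemma \ref{Lsmooth} applies with $t_0=0$ and $m=4K$, and at time $t_1$ we have
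$\tau=(4K)^nTr_0^{-4}$. Therefore,
\[
|u^{k/2}(x,t_1)-u^{k/2}(x_0,t_1)|\le C\big(|x-x_0|/\ell\big)^{1/2}\qquad\mbox{for }x\in I_\ell .
\]
If $|u(x_0,t_1)-\bar u|\ge\delta$, then $|u(\cdot,t_1)-\bar u|\ge\delta/2$ on a subinterval of $I_\ell$ of length
$c(\delta)\ell$. Since $H(u)\ge\frac23|\sqrt u-\sqrt{\bar u}|^3$, estimate \eqref{m1} then bounds $\omega_1(x_0r)$, and hence
$x_0t_1^{1/4}$, from below by a positive constant independent of $\eps$, $x_0$, and $t_1$. This is the assertion.
\qed

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S7}

We first settle uniqueness. For merely continuous data, the energy method produces a non-integrable Gronwall coefficient
of order $1/t$. We compensate for it by means of the dissipation.

\begin{lem}[Uniqueness of positive solutions]\label{Luniq}
If $u_0>0$ in $\bar\Omega$, then any two continuous weak solutions $u$ and $\tilde u$ of \eqref{P} agree on some interval
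$[0,T]$ with $T>0$.
\end{lem}

\proof
There is $K>1$ such that both solutions take values in $[\frac1K,K]$ on $\bar\Omega\times[0,T]$ for all small $T\le1$.
Constants may depend on $K$, but not on $T$. By Definition \ref{def}, both functions solve the equation classically in
$(0,1]\times(0,T]$, with $u_x=J_x=0$ at $x=1$. Let $\lambda=x^{1+\kappa/4}$ and $h:=t^{-1/4}/\lambda\ge1/x$. Applying
\eqref{reg} with $\eps=0$ and $r=(t/2)^{1/4}$, we find for small $T$ that
\begin{equation}\label{u1}
|\partial_x^ju|+|\partial_x^j\tilde u|\le\omega h^j\qquad\mbox{in }(0,1]\times(0,T],\quad j=1,\dots,4 .
\end{equation}
Here $\omega=\omega(T)\le1$ tends to zero with $T$, by uniform continuity.

Let $d:=u-\tilde u$, and set
\[
z(t):=\io x^\beta d^2\,dx,\qquad D(t):=\Big(\io x^\alpha d_{xx}^2\,dx\Big)^{1/2},\qquad S:=\max_{[0,T]}\sqrt z .
\]
Since $x^\alpha h^4=x^\beta/t$, all integrals below are finite for $t>0$ by \eqref{u1}. All boundary terms at the origin are
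of order $x^\alpha\lambda^{-3}\le x^{\beta+1}$ and therefore vanish. The difference of the fluxes is
$J-\tilde J=x^\alpha(-u^nd_{xx}+R)$ with $|R|\le C\omega(h|d_x|+h^2|d|)$, and Lemma \ref{Lint} with $W=x^\alpha$ gives
\[
\io x^\alpha R^2\,dx\le C\omega^2\Big(D^2+\frac zt\Big).
\]
For small $T$, the identity $z'=2\io(J-\tilde J)d_{xx}\,dx$ thus implies that
\begin{equation}\label{u2}
z'+K^{-n}D^2\le C\omega^2\frac zt .
\end{equation}
Integration yields $\int_{t/2}^tD^2\,ds\le CS^2$, and summation over dyadic intervals gives $\int_0^tD\,ds\le CS\sqrt t$.
As $d(\cdot,0)=0$, it follows that
\[
z(t)=\int_0^t\!\!\io(J-\tilde J)(x,s)\,d_{xx}(x,t)\,dxds\le CD(t)\int_0^t\Big(D(s)+\frac S{\sqrt s}\Big)ds
\le CS\sqrt t\,D(t).
\]
If $S>0$, we insert this into \eqref{u2} and obtain $tz'\le z\,(c_1\omega^2-c_2z/S^2)$ with positive $c_1,c_2$
independent of $T$. Since $z(0)=0$, we conclude that $z\le c_1\omega^2S^2/c_2$ on $[0,T]$. This contradicts the definition
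of $S$ once $T$ is so small that $c_1\omega^2<c_2$.
\qed

\noindent{\sc Proof} of Theorems \ref{T1} and \ref{T2}.\quad
For $u_0\equiv0$ we take $u\equiv0$. Otherwise we proceed in five steps, and denote the flux in \eqref{Pe} by $J_\eps$.

\step1 We construct $u$ and $\tm$, and prove (i) and (ii).
By Lemmas \ref{Lequi} and \ref{Lpos} and the Arzel\`a-Ascoli theorem, there is a sequence $\eps=\eps_j\to0$ along which
$u_\eps\to u$ locally uniformly in $(0,1]\times(0,\infty)$. Define
\[
\tm:=\sup\big\{T>0:(u_{\eps_j})_j\mbox{ is bounded in }L^\infty(\Omega\times(0,T))\big\}.
\]
Lemma \ref{Lsup} shows that $\tm>0$. For $T<\tm$, Lemma \ref{Lmod} and the uniform convergence of $u_{0\eps}$ imply that
\begin{equation}\label{conv}
u_\eps\to u\quad\mbox{in }C^0(\bar\Omega\times[0,T]),\qquad\mbox{where }u(x,0):=u_0(x),\quad u(0,t):=u_0(0).
\end{equation}
Consequently, the convergence is locally uniform in $(0,1]\times[0,\infty)$.

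For $t<\tm$ we have $[u_\eps(\cdot,t)]\to[u(\cdot,t)]$, because
$[v]\le C\|x^{\kappa/n}v\|_{L^\infty}\le C\|v\|_{L^\infty}$. Thus Lemma \ref{Lsup} yields \eqref{life}, and (i) follows.

The masses of $u_\eps$ on $\Oe$ are constant in time and tend to $M$. Hence $M_c(t)\ge0$ and
\begin{equation}\label{meas}
\chi_{\Oe}x^\beta u_\eps(x,t)\,dx\stackrel{*}{\rightharpoonup}\mu_t\qquad\mbox{for every }t\ge0,
\end{equation}
and $M_c(t)=0$ for $t<\tm$ by \eqref{conv}. If $\beta\le\beta_*$, then $\sigma\le0$ and
$[u(\cdot,t)]\le CM\sup_{R\le1}R^{-\sigma}=CM$. So \eqref{life} forces $\tm=\infty$, which is (ii).

\step2 We identify the limit of the flux.
Lemma \ref{Lreg} shows that $u_\eps\to u$ in $C^{4,1}_{loc}(\pos)$. In particular, $u_x(1,t)=0$ if $(1,t)\in\pos$. Let
$F_\eps$ be either of the functions $u_\eps^nu_{\eps xx}$ and $u_\eps^{n-1}u_{\eps x}^2$, and let $F$ be the corresponding
expression for $u$. With $w=\log u_\eps$ we have
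\[
u_\eps^{-n-1/2}F_\eps^2\le Cu_\eps^{n+3/2}(w_{xx}^2+w_x^4).
\]
We apply \eqref{ent2} with $p=\frac32$ and fourth powers of finitely many cut-offs, and obtain for small $\eps$
\[
\int_0^T\!\!\int_\delta^1u_\eps^{-n-1/2}F_\eps^2\,dxdt\le C(\delta,T,u_0)\qquad\mbox{for all }\delta\in(0,1),\ T<\infty .
\]
So $F_\eps$ is bounded in $L^2((\delta,1)\times(0,T))$, and it tends to zero in $L^2$ on the subset where $u=0$. On $\pos$
it converges pointwise. By Vitali's theorem, $F_\eps\to F$, and hence $J_\eps\to J$, in $L^1_{loc}((0,1]\times[0,\infty))$.

If $T<\tm$, we can take $\psi=1$ and $h=1/x$ in \eqref{ent2}, since $x^{\alpha-4}$ is integrable. Fatou's lemma then gives
\begin{equation}\label{fluxint}
\int_0^T\!\!\io x^\alpha F^2\,dxdt<\infty,\qquad\mbox{and hence}\qquad x^\alpha F\in L^1(\Omega\times(0,T)).
\end{equation}

\step3 We verify the integral identities.
Let $\phi$ be a test function which vanishes for $t\ge T$, where $T<\infty$ is arbitrary. For $\delta\in(0,1)$, let
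$\phi^\delta:=\phi$ for $x\ge\delta$ and $\phi^\delta:=\phi(\delta,t)+(x-\delta)\phi_x(\delta,t)$ for $x<\delta$. Fix
$\chi\in C^\infty(\R)$ with $\chi'=-1$ on $(-\infty,\frac74]$ and $\chi=0$ on $[\frac94,\infty)$. For $3\eps<\delta$, the
function
\[
\phi^{\delta,\eps}(x,t):=\phi^\delta(x,t)+\eps\chi(x/\eps)\phi_x(\delta,t)
\]
is of class $W^{2,\infty}$ in $x$, and its $x$-derivative vanishes on $\partial\Oe$. Therefore,
\begin{align*}
&-\int_0^T\!\!\ie x^\beta u_\eps\phi^{\delta,\eps}_t\,dxdt-\ie x^\beta u_{0\eps}\phi^{\delta,\eps}(\cdot,0)\,dx\\
&\qquad=\int_0^T\!\!\int_\delta^1J_\eps\phi_{xx}\,dxdt
+\frac1\eps\int_0^T\phi_x(\delta,t)\ie J_\eps\,\chi''(x/\eps)\,dxdt .
\end{align*}
To estimate the last term, we use \eqref{s3} with $x_0=2\eps$, $\ell=\eps/4$, and $m=C(u_0)\eps^{-\beta-1}$, which is
permitted by conservation of mass. Since $q(2\eps)\le C\eps^{n(\beta+1)}$, we have $\tau=8^4m^nq(2\eps)T\le C(u_0)T$.
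The term is thus of order $\eps^{-1}\eps^\beta\eps^{-\beta-1}\eps^3=\eps$. By \eqref{meas} and Step 2, the limit $\eps\to0$
gives
\[
-\int_0^T\!\!\int_{\bar\Omega}\phi^\delta_t\,d\mu_tdt-\io x^\beta u_0\phi^\delta(\cdot,0)\,dx
=\int_0^T\!\!\int_\delta^1J\phi_{xx}\,dxdt .
\]
As $\delta\to0$, $\phi^\delta\to\phi$ and $\phi^\delta_t\to\phi_t$ uniformly, and \eqref{weakc} follows. Hence $u$ is a global
solution with condensate. By \eqref{conv} and \eqref{fluxint}, and since $M_c=0$ before $\tm$, it is a continuous weak
solution in $\Omega\times(0,\tm)$. This proves Theorem \ref{T2} and the existence statement in Theorem \ref{T1}.

\step4 We prove (iii).
Positivity follows from Lemma \ref{Lpos} for $x>0$ and from \eqref{conv} for $x=0$. Now let $u_0>0$ in $\bar\Omega$. If
another continuous weak solution agreed with $u$ precisely up to some time $t_0$ inside the common interval of existence,
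then Lemma \ref{Luniq}, applied to the positive datum $u(\cdot,t_0)$, would give a contradiction.

\step5 We prove (iv).
Let $n<3$ and $T<\tm$, and allow constants to depend on $T$ and $u_0$. As $\frac{5n}3<5$, we can choose a new exponent $k$
in Lemma \ref{Lgrad} such that $s:=n+k<5$. Take $\psi=\zeta^6$ with a cut-off $\zeta$ for $I_{1/4}(1)$, and call the two
integrals on the left of that lemma $E$ and $D$. Since $u_\eps$ is bounded and $3k>s$, we have $E'+cD\le C$ and, by
H\"older's inequality, $E\le CD^{1/3}$. Thus $E\le C(1+t^{-1/2})$, and $\int_\delta^TD\,dt\le C(\delta)$ for all $\delta>0$.

In the limit we obtain $u^{s/6}(\cdot,t)\in W^{1,6}((\frac78,1))$ for a.e.\ $t$. If $u(1,t)=0$ at such a time, then
$u(x,t)\le C(t)(1-x)^{5/s}=o(1-x)$, so that $u_x(1,t)=0$. The case $u(1,t)>0$ was treated in Step 2.

Finally, for $n\in[1,3)$ the value $k=2$ is allowed in Lemma \ref{Lgrad}. With $\psi=x^{\gamma-\beta}$ and $h=C/x$ we get
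\[
\frac d{dt}\ie x^\gamma u_{\eps x}^2\,dx\le C\ie x^{\gamma+\kappa-2}u_\eps^{n+2}\,dx .
\]
The right-hand side is bounded on $(0,T)$ uniformly along the sequence, because $\gamma>5-\alpha+\beta=1-\kappa$.
Integration and weak lower semicontinuity complete the proof.
\qed

\section{Proof of Theorem \ref{T3}}\label{S8}

In this section, $n>0$, $\alpha>n+4$, and $\beta>\beta_*$, while $\kappa$ may have either sign. The function $u$ is an
arbitrary solution with condensate. Fix $p\in(n+2,\alpha-2)$. For $\rho,r\in(0,\frac12]$, define
\[
g(z):=\frac1{z^\rho+z^{-\rho}},\qquad V(x):=\big(x^{\alpha-2}g(x/r)\big)^{1/p}.
\]
The function $e:=xV_x/V=\frac1p\{\alpha-2-\rho\tanh(\rho\log\frac xr)\}$ satisfies $xe_x\ge-\rho^2/p$, and we have
$x^2V_{xx}/V=e^2-e+xe_x$. Since $\alpha-2>p$, we can fix $\rho$ so small that, for all $r$,
\begin{equation}\label{V}
V\le xV_x\le CV\qquad\mbox{and}\qquad V_{xx}\ge0 .
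\end{equation}
The convexity of $V$ lets us truncate the weight $V^p$ near the origin without creating an error term there.

\begin{lem}[A lower bound for the flux]\label{Lflux}
Let $V_\delta:=(V-\delta)_+$. For a.e.\ $t$, all $r\in(0,\frac12]$, and all $0<\delta\le\frac12V(\frac12)$,
\[
\io x^{-\alpha}V_\delta^pJ\,dx\ge c\io V_\delta^{p-2}V_x^2u^{n+1}\,dx-Cr^\rho M^{n+1}.
\]
\end{lem}

\proof
Fix $t>0$ such that $u^nu_{xx}$ and $u^{n-1}u_x^2$ belong to $L^1_{loc}((0,1])$. Then $f:=u^{(n+1)/2}$ lies in
$W^{1,2}_{loc}((0,1])$, being the limit of $(f-\eta)_+$ as $\eta\searrow0$. Put $W:=V_\delta^p$, which vanishes near $x=0$.
In $\io W(u^n-\eta)_+u_{xx}\,dx$ we may integrate by parts without boundary terms. Letting $\eta\searrow0$, we find that
\[
Q:=\io x^{-\alpha}WJ\,dx=\frac{4(n+2)}{(n+1)^2}\io Wf_x^2\,dx+\frac2{n+1}\io W_xff_x\,dx .
\]
Define $X,Y,Z\ge0$ by
\[
X^2=\io V_\delta^pf_x^2\,dx,\qquad Y^2=\io V_\delta^{p-2}V_x^2f^2\,dx,\qquad Z^2=(V_\delta^{p-1}V_xf^2)(1).
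\]
By \eqref{V}, $(V_\delta^{p-1}V_x)_x\ge(p-1)V_\delta^{p-2}V_x^2$. Multiplying by $f^2$ and integrating by parts gives
$(p-1)Y^2\le2XY+Z^2$, and hence the Hardy-type inequality $Y\le\frac2{p-1}X+Z$. Consequently,
\[
Q\ge\frac{4(n+2)}{(n+1)^2}X^2-\frac{2p}{n+1}XY\ge\frac{4(p-n-2)}{(n+1)^2(p-1)}X^2-CXZ\ge c(X^2+Y^2)-CZ^2 .
\]
It remains to absorb $Z^2$. We have $Z^2\le Cr^\rho u(1,t)^{n+1}$ and $X^2\ge cr^\rho\int_{1/2}^1f_x^2\,dx$. Since
$\int_{1/2}^1u\,dx\le CM$, Lemma \ref{LGN} with the exponents $n+1$ and $2$ shows that
\[
u(1,t)^{n+2}\le CM\Big(M^{n+1}+\int_{1/2}^1f_x^2\,dx\Big).
\]
By Young's inequality, $Z^2\le\eta X^2+C(\eta)r^\rho M^{n+1}$ for every $\eta>0$, and the claim follows.
\qed

\noindent{\sc Proof} of Theorem \ref{T3}.\quad
Let $R\le R_0\le\frac12$ and $t_*=C^*(R^\sigma/M)^n$, with $R_0$ and $C^*$ to be chosen. For $t<t_*$, put
\[
r(t):=R\Big(1-\frac t{t_*}\Big)^b,\qquad b:=\frac{2(n+1)}{n\sigma},\qquad\nu(t):=-\frac{r'(t)}{r(t)}=\frac b{t_*-t},
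\]
and define
\[
\varphi(x,t):=\int_x^1(\xi-x)\xi^{-\alpha}V(\xi)^p\,d\xi=\int_{x/r}^{1/r}\Big(z-\frac xr\Big)\frac{g(z)}{z^2}\,dz,\qquad
y(t):=\int_{\bar\Omega}\varphi(\cdot,t)\,d\mu_t .
\]
The function $\varphi$ is nonincreasing in $x$, and $0\le\varphi\le\Gamma:=\int_0^\infty g(z)\frac{dz}z<\infty$. Moreover,
$\varphi(R,0)\ge c_0:=\int_1^2(z-1)z^{-2}g(z)\,dz$, so that $y(0)\ge c_0\vartheta M$. Since $z^{-\rho}g(z)$ is decreasing and
$\rho\le\frac12$,
\begin{equation}\label{phit}
\varphi_t=-\nu\Big\{\frac xr\int_{x/r}^{1/r}\frac{g(z)}{z^2}\,dz-(1-x)g(1/r)\Big\}\ge-2\nu\,g(x/r).
\end{equation}
In particular, $\varphi_t(0,t)\ge0$.

Let $\varphi_\delta$ be defined like $\varphi$, with $V_\delta$ in place of $V$. It is affine near $x=0$ and satisfies
$\varphi_{\delta x}(1,t)=0$. Fix $t_1<t_*$. We may use $\varphi_\delta\chi_{[0,t_1]}(t)$ in \eqref{weakc}: to see this, mollify
$V_\delta^p$ and the characteristic function, and note that $t\mapsto\mu_t$ is weakly-$*$ continuous, because $u$ is
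continuous for $x>0$ and $\mu_t$ has constant mass. We estimate the resulting flux term by Lemma \ref{Lflux} and let
$\delta\to0$. Dominated convergence applies to the terms with $\varphi_\delta$ and $\varphi_{\delta t}$, since
$|\partial_tV_\delta^p|\le\rho\nu V^p$, and monotone convergence applies to the term with $u^{n+1}$. In view of \eqref{V}
and \eqref{phit}, we obtain
\begin{equation}\label{y}
y(t_1)\ge y(0)+\int_0^{t_1}\!\!\io g(x/r)\big(cx^{\alpha-4}u^{n+1}-2\nu x^\beta u\big)\,dxdt-CR^\rho M^{n+1}t_* .
\end{equation}

We split the inner integral at $R_1(t):=\Lambda\sqrt{Rr(t)}$, where $\Lambda\ge1$. For $x\ge R_1$ we have
$g(x/r)\le\Lambda^{-\rho}(r/R)^{\rho/2}$, so this region contributes at least
\[
-2\Lambda^{-\rho}M\int_0^{t_*}\nu\,(r/R)^{\rho/2}\,dt=-\frac4\rho\Lambda^{-\rho}M .
\]
For $x<R_1$, Young's inequality and $g\le1$ bound the integrand from below by $-C\nu^{1+1/n}x^{\sigma-1}$. As $\sigma>0$
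and $b\sigma/2=1+\frac1n$, this region contributes at least
\[
-C\int_0^{t_*}\nu^{1+\frac1n}R_1^\sigma\,dt=-C\Lambda^\sigma R^\sigma t_*^{-1/n}.
\]
Inserting the value of $t_*$, we infer from \eqref{y} that
\[
\frac{y(t_1)}M\ge c_0\vartheta-\frac4\rho\Lambda^{-\rho}-C\Lambda^\sigma(C^*)^{-1/n}-CC^*R_0^{\rho+n\sigma}.
\]
We choose first $\Lambda$ large, then $C^*$ large, and finally $R_0$ small, so that each of the three subtracted terms is at
most $c_0\vartheta/4$. Then for all $t_1<t_*$ and $\eta\in(0,1)$,
\[
\frac{c_0\vartheta}4M\le y(t_1)\le\Gamma\Big(M-\int_\eta^1x^\beta u(x,t_1)\,dx\Big)+M\int_{\eta/r(t_1)}^\infty g(z)\frac{dz}z .
\]
As $t_1\nearrow t_*$, we have $r(t_1)\to0$, and the last term vanishes. Letting afterwards $\eta\searrow0$, we conclude that
$M_c(t_*)\ge c^*M$ with $c^*:=c_0\vartheta/(4\Gamma)$.
\qed

\end{document}
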